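\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
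\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hG}{\widehat\Gamma}

\title{The Topology of Projective Structures with Anosov Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guichard and Wienhard associate a closed projective manifold to every $Q_n$-Anosov representation of a surface group in $PSL(2n,\K)$. For Hitchin and quasi-Hitchin representations, Alessandrini, Davalo and Li identified this manifold as a bundle of projective Stiefel manifolds. We treat arbitrary $Q_n$-Anosov representations, for $n\geq6$ over $\R$ and $n\geq3$ over $\C$. We show that a plus construction always turns the manifold into an explicit Stiefel bundle, and that the manifold is diffeomorphic to this bundle exactly when the domain of discontinuity has the fundamental group of projective space. We verify this condition for all Anosov deformations of reducible, orthogonal and unitary representations, and for all complex Anosov deformations of real ones.
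\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Anosov representations}

Let $S$ be a closed oriented surface of genus $g\geq2$, let $\Gamma=\pi_1(S)$, and let $\K$ be $\R$ or $\C$. Anosov representations, defined by Labourie \cite{Lab} and by Guichard--Wienhard \cite{GW12}, extend convex cocompactness to higher rank. We consider representations $\rho:\Gamma\to PSL(2n,\K)$ that are Anosov with respect to the stabilizer $Q_n$ of an $n$-plane. Hitchin and quasi-Hitchin representations are examples, and so are maximal symplectic representations.

The connected components of the space of $Q_n$-Anosov representations have not been classified. Even for the irreducible and the diagonal Fuchsian representations in $SL(4,\C)$, whether they lie in the same component is posed as an open question in \cite{Hart}.

\subsection{Geometric structures}

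A $Q_n$-Anosov representation has a limit curve $\xi:\partial\Gamma\to\Gr_n(\K^{2n})$. By \cite{GW12}, the group acts freely, properly and cocompactly on
\[\Omega_\rho=\K\PP^{2n-1}\setminus\bigcup_{t\in\partial\Gamma}\PP(\xi(t)).\]
The quotient $M_\rho$ is a closed manifold with a projective structure.

\begin{question}\label{q:main}
What is the diffeomorphism type of $M_\rho$, for an arbitrary $Q_n$-Anosov representation $\rho$?
\end{question}

The known answer involves the projective Stiefel manifold
\[F_\K=\{[v,w]\in\PP(\K^n\oplus\K^n)\mid |v|=|w|,\ \re\langle v,w\rangle=0\}.\]
Let $e^{i\theta}\in SO(2)$ act on $F_\K$ by rotating the pair $(v,w)$ through the angle $\theta/2$. This is the geodesic flow of \cite{ADL}, made effective. The main theorem of Alessandrini--Davalo--Li \cite{ADL} says that, for $\rho$ Hitchin and $n\geq3$, or quasi-Hitchin and $n\geq2$, the manifold $M_\rho$ is the bundle $T^1S\times_{SO(2)}F_\K$.

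This result has been extended in several directions. Alessandrini--Maloni--Tholozan--Wienhard \cite{AMTW} proved that the quotient fibers over $S$, in any flag manifold, whenever $\rho$ can be deformed through Anosov representations to a twisted Fuchsian one. This settled a conjecture of Dumas--Sanders \cite{DS}. Hart \cite{Hart} identified the fibers for such representations in complex flag manifolds of dimension three, and announced work on their $h$-cobordism type in general. Davalo \cite{Dav1} obtained fibrations from nearly geodesic surfaces. For maximal representations, fibrations were announced in \cite{GW12} and constructed by Collier--Tholozan--Toulisse \cite{CTT} for $SO_0(2,k)$ and by Davalo \cite{Dav2} for $Sp(2n,\R)$.

All these results need either a deformation to a representation of $SL(2,\R)$ times a compact group, or a special equivariant surface. Neither is available for a general Anosov representation, and some caution is needed: Gromov--Lawson--Thurston \cite{GLT} constructed convex cocompact surface groups whose limit set is a wild knot in the $3$-sphere, and the corresponding quotients do not fiber over $S$.

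\subsection{Our results}

Write $U(n,\K)$ for $O(n)$ or $U(n)$, and $PU(n,\K)$ for its quotient by the scalars. This group acts on $F_\K$ and commutes with the geodesic flow. To a principal $PU(n,\K)$-bundle $\cA$ over $S$ we associate the \emph{Stiefel bundle}
\[Z(\cA)=(\cA\times_ST^1S)\times_{PU(n,\K)\times SO(2)}F_\K .\]
For trivial $\cA$ this is the bundle of \cite{ADL}. In Section \ref{sec:stiefel} we attach a bundle $\cA_\rho$ to every $Q_n$-Anosov representation, and we put $Z_\rho=Z(\cA_\rho)$.

\begin{df}
We call $\rho$ \emph{tame} if $\pi_1(\Omega_\rho)\to\pi_1(\K\PP^{2n-1})$ is an isomorphism.
\end{df}

\begin{thm}\label{thm:main}
Let $\K=\R$ and $n\geq6$, or $\K=\C$ and $n\geq3$. Let $\rho:\Gamma\to PSL(2n,\K)$ be any $Q_n$-Anosov representation.
\begin{enumerate}
\item There is a compact smooth cobordism $P$ from $M_\rho$ to $Z_\rho$ such that $Z_\rho\to P$ is a homotopy equivalence and $H_*(P,M_\rho;\Z[\pi_1P])=0$.
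\item The manifold $M_\rho$ is diffeomorphic to $Z_\rho$ if and only if $\rho$ is tame.
\end{enumerate}
\end{thm}

Part (1) says that $Z_\rho$ is obtained from $M_\rho$ by the plus construction for manifolds. In particular the two always have the same cohomology ring. By part (2), the fundamental group is the only possible difference between them. The proof occupies Sections \ref{sec:dod}--\ref{sec:comparison}.

The next theorem, proved in Section \ref{sec:tame}, shows that tameness is automatic for large classes of representations.

\begin{thm}\label{thm:tame}
In the same range of $n$, every $Q_n$-Anosov representation is tame if it lies in the connected component of a $Q_n$-Anosov representation $\rho'$ with one of the following properties.
\begin{enumerate}[(a)]
\item $\rho'$ is reducible.
\item $\K=\C$ and $\rho'$ takes values in $PSL(2n,\R)$.
\item $\rho'$ preserves, up to scalars, a nondegenerate symmetric bilinear or Hermitian form.
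\item The limit curve of $\rho'$ has Hausdorff dimension less than $n\dim_\R\K-2$.
\end{enumerate}
\end{thm}

Case (d) contains all twisted Fuchsian representations, whose limit curves are smooth. Case (c) contains every convex cocompact surface group in $SO_0(k,1)$, $k\geq5$, acting on Dirac spinors. The groups of \cite{GLT} are among these. In Section \ref{sec:description} we compute $\cA_\rho$ and deduce the following.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Let $n\geq3$. For every tame $Q_n$-Anosov representation in $SL(2n,\C)$, the manifold $M_\rho$ is diffeomorphic to $T^1S\times_{SO(2)}F_\C$. This applies to all complex Anosov deformations of all $Q_n$-Anosov representations in $SL(2n,\R)$.
\item Let $n\geq6$. The tame $Q_n$-Anosov representations of $\Gamma$ in $SL(2n,\R)$ give at most four diffeomorphism types. The Hitchin ones give $T^1S\times_{SO(2)}F_\R$.
\end{enumerate}
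\end{cor}

In our range of dimensions the main theorem of \cite{ADL} is thus a special case. We prove nothing new for $\K=\R$, $n\leq5$, or for $\K=\C$, $n=2$. Within our range we do not know whether a non-tame representation exists, nor whether there is a component containing no twisted Fuchsian representation. Our fibrations are topological in origin, so they do not address the conjecture of \cite{ADL} that the fibers can be chosen projectively standard.

\subsection{Our methods}

We do not deform $\rho$. We deform only the subbundle defined by $\xi$ over $T^1S$, and we keep transversality only for opposite directions. An argument of Bott turns this subbundle into one defined by a Clifford multiplication, that is, by a family of pencils of quadrics as in \cite{ADL,Dav2}.

Both $M_\rho$ and $Z_\rho$ are codimension two submanifolds of the flat projective bundle $X$ over $S$, and the deformation gives a cobordism between them inside $X\times[0,1]$. A point of the cobordism determines a loop in a sphere. The resulting map to a bundle of loop spaces is highly connected on both ends. Following the idea of Kreck's modified surgery \cite{Kreck}, this reduces the problem to one element of a Wall group. We show that this element vanishes, because its transfer comes from the product cobordism $X\times[0,1]$ and the transfer is injective.

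This last step is modeled on codimension two surgery \cite[Ch.~11]{Wall}, and the strategy resembles Levine's classification of simple knots \cite{Levine}. Surgery is also used in \cite{FLS} to construct approximate fibrations over aspherical manifolds. Those results do not identify the fiber, and we do not use them.

\subsection{Organization of the paper}

Section \ref{sec:dod} presents $M_\rho$ as a zero set in $X$. Section \ref{sec:stiefel} constructs the Stiefel bundle and the bundle of loop spaces. Section \ref{sec:cobordism} constructs the cobordism, and Section \ref{sec:comparison} proves Theorem \ref{thm:main}. Section \ref{sec:tame} is about tameness, and Section \ref{sec:description} describes $Z_\rho$.

\section{Domains of discontinuity}\label{sec:dod}

Throughout, $V=\K^{2n}$, $I=[0,1]$, and
\[r=n\dim_\R\K\geq6,\qquad m=\dim M_\rho=2r-\dim_\R\K,\qquad c=2r-5>r.\]
A map is \emph{$k$-connected} if its relative homotopy groups vanish in degrees $\leq k$. We fix a hyperbolic metric on $S$, so that $\partial\Gamma=\partial\HH^2$, and we drop the index $\rho$.

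\subsection{Properties of Anosov representations}

We use the following facts, for which see \cite{GW12,GGKW}.
\begin{enumerate}[({A}1)]
\item The representation $\rho$ is faithful. The curve $\xi$ is continuous and equivariant, it depends continuously on $\rho$, and $\xi(t)\oplus\xi(t')=V$ for $t\neq t'$. At the attracting fixed point of $\gamma\neq1$, its value is the sum of the generalized eigenspaces of the $n$ eigenvalues of $\rho(\gamma)$ of largest modulus.
\item If $\gamma_k\to t$ and $\gamma_k^{-1}\to t'$, and $C$ is a compact subset of $\PP(V)\setminus\PP(\xi(t'))$, then the sets $\rho(\gamma_k)C$ accumulate only on $\PP(\xi(t))$.
\item The homeomorphism type of $M_\rho$ is locally constant in $\rho$ \cite[Thm.~9.12]{GW12}.
\item A representation is $Q_n$-Anosov if and only if its semisimplification is.
\end{enumerate}

\begin{lem}\label{lem:b}
There is a continuous equivariant map $b:\PP(V)\to\HH^2\cup\partial\HH^2$ that sends $\PP(\xi(t))$ to $t$ and restricts to a smooth map $\Omega\to\HH^2$.
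\end{lem}

\begin{proof}
A smooth equivariant map $\Omega\to\HH^2$ exists because $\HH^2$ is contractible. On the complement of $\Omega$, the map $b$ is well defined and continuous by (A1). Let $x_k\in\Omega$ converge to $x\in\PP(\xi(t))$. Write $x_k=\rho(\gamma_k)y_k$, with $y_k$ in a fixed compact subset of $\Omega$. Then $\gamma_k\to\infty$. By (A2), if a subsequence of $\gamma_k$ tends to $t''$, then $x\in\PP(\xi(t''))$, so $t''=t$. Hence $b(x_k)=\gamma_kb(y_k)\to t$.
\end{proof}

\subsection{The flat projective bundle}

Let $\UU\subset\K$ be the group of unit scalars, and let
\[\hG=\{(\gamma,h)\in\Gamma\times GL(V)\mid |\det h|=1,\ [h]=\rho(\gamma)\}.\]
This is a central extension of $\Gamma$ by $\UU$, and it preserves the orientation of the real vector space $V$.

We regard $E=\HH^2\times V$ as a vector bundle over $S$ twisted by $\UU$. This means that metrics, subbundles and linear maps are defined over $\HH^2$ and are required to be $\hG$-equivariant. Since $\UU$ acts by scalars, such objects are sections of ordinary bundles downstairs, and the usual existence and homotopy invariance statements apply. If $\rho$ lifts to $SL(2n,\K)$, then $E$ descends to the usual flat bundle.

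Fix a smooth metric on $E$, and let $\widehat X\subset\HH^2\times V$ be the set of unit vectors. It is a principal $\hG$-bundle over the closed manifold
\[X=(\HH^2\times\PP(V))/\Gamma .\]
Put $G=\pi_1(X)$. For $\K=\C$ we have $G=\Gamma$, and for $\K=\R$ we have $G=\hG\subset SL(2n,\R)$.

For any space carrying a principal $\hG$-bundle, we write $\cV$ for the associated oriented real vector bundle with fiber $V$. The Euler sequence gives $TX\oplus\K\cong TS\oplus\cV$. We fix a stable trivialization of $TS$, so that $TX$ is stably isomorphic to $\cV$.

For a space $T$ with a map to $S$, we write $D(T)$ and $C(T)$ for the unit disc bundle and the unit circle bundle of the pull-back of $TS$.

\subsection{The quotient as a zero set}

\begin{df}
A \emph{polarization} is a continuous subbundle $\Xi$ of rank $n$ of the pull-back of $E$ to $T^1S$, such that $\Xi_u\oplus\Xi_{-u}=E_p$ for all $u\in T^1_pS$. We write $\pr_u$ for the projection to $\Xi_u$ along $\Xi_{-u}$.

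A continuous section $s$ of the pull-back of $TS$ to $X$ is \emph{adapted} to $\Xi$ if $\langle s(x),u\rangle>0$ whenever $x\in\PP(\Xi_u)$.
\end{df}

Let $s$ be adapted. If $s(x)\neq0$ and $u=s(x)/|s(x)|$, then $x\notin\PP(\Xi_{-u})$. We obtain a map
\begin{equation}\label{eq:psi}
\psi_s:X\setminus s^{-1}(0)\longrightarrow\PP(\Xi),\qquad x\longmapsto(u,\pr_ux),
\end{equation}
where $\PP(\Xi)$ is the total space of the projective bundle over $T^1S$.

The \emph{Anosov polarization} is $\Xi^0_u=\xi(u^+)$, where $u^+\in\partial\HH^2$ is the endpoint of the ray in direction $u$. For $(p,x)\in\HH^2\times\PP(V)$, let $s_0(p,x)\in T_p\HH^2$ be the vector pointing towards $b(x)$ with length $\tanh d(p,b(x))$. The length is $1$ if $b(x)\in\partial\HH^2$.

\begin{prop}\label{prop:s0}
The section $s_0$ is adapted to $\Xi^0$. It is smooth where $|s_0|<1$, it is transverse to the zero section, and its zero set is diffeomorphic to $M$. The map $\psi_{s_0}:X\setminus M\to\PP(\Xi^0)$ is a homotopy equivalence.
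\end{prop}

\begin{proof}
By Lemma \ref{lem:b}, $s_0$ is continuous, and $s_0(p,x)=u$ if $x\in\PP(\Xi^0_u)$. Its zero set is the quotient by $\Gamma$ of the graph of $b|_\Omega$. Along this set the derivative of $s_0$ in the variable $p$ is minus the identity. This proves the first two sentences.

By (A1), $\PP(\Xi^0)$ is embedded in $X$ as the compact set $Y^0=\{|s_0|=1\}$, and $\psi=\psi_{s_0}$ is a retraction onto $Y^0$. For $t\geq0$ define $h_t:X\setminus M\to X\setminus M$ by
\[h_t(p,x)=\big(\exp_p(-tu),x\big),\qquad u=s_0(p,x)/|s_0(p,x)|.\]
Then $|s_0\circ h_t|\geq\tanh t$. For large $t$ the image of $h_t$ therefore lies in an arbitrarily small neighborhood of $Y^0$, on which $\psi$ is uniformly close to the identity. So $\mathrm{id}\simeq h_t\simeq\psi\circ h_t\simeq\psi$ as self-maps of $X\setminus M$.
\end{proof}

\section{Stiefel bundles}\label{sec:stiefel}

\subsection{Clifford polarizations}

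A \emph{Clifford structure} is a smooth linear bundle map $u\mapsto J_u$ from $TS$ to the self-adjoint endomorphisms of $E$, with $J_u^2=|u|^2$. It defines the polarization $\Xi_u=\ker(J_u-1)$. Since $J_{u-u'}$ is invertible for $u\neq u'$, any two of these planes over the same point are transverse.

The proof of the next proposition is an elementary form of one step of Bott periodicity, compare \cite[\S\S23--24]{Milnor}.

\begin{prop}\label{prop:bott}
Every polarization is homotopic, through polarizations, to the one defined by a Clifford structure. This Clifford structure is unique up to homotopy.
\end{prop}

\begin{proof}
Polarizations and Clifford structures are sections of two bundles over $S$, with fibers $\mathrm{Pol}\supset\mathrm{Cl}$. It is enough to show that this pair is $3$-connected.

Fix $u_0\in T^1_pS$. Evaluation at $\pm u_0$ fibers $\mathrm{Pol}$ over the space of transverse pairs of $n$-planes, and it fibers $\mathrm{Cl}$ over the space of orthogonal pairs. Both bases are homotopy equivalent to $\Gr_n(V)$ by the first projection. Over a pair $(Q,Q^\perp)$, the fiber of $\mathrm{Pol}$ is therefore equivalent to the space $\mathcal Q$ of paths from $Q$ to $Q^\perp$ in $\Gr_n(V)$. The fiber of $\mathrm{Cl}$ is the space $\mathrm{Isom}(Q,Q^\perp)$ of linear isometries, and an isometry $a$ gives the path
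\[\theta\longmapsto\{\cos(\theta/2)v+\sin(\theta/2)a(v)\mid v\in Q\},\qquad 0\leq\theta\leq\pi .\]

Let $\mathrm{St}$ be the space of isometric embeddings of $Q$ in $E_p$. It is $(r-1)$-connected. By path lifting, $\mathcal Q$ is equivalent to the space of paths in $\mathrm{St}$ from the inclusion to $\mathrm{Isom}(Q,Q^\perp)$. The endpoint fibers this space over $\mathrm{Isom}(Q,Q^\perp)$, with fiber the loop space of $\mathrm{St}$, and the formula above defines a section. The fiber is $(r-2)$-connected, so the section is an isomorphism on $\pi_j$ for $j\leq r-2$. As $r\geq6$, this suffices.
\end{proof}

\subsection{The bundle $Z$}

From now on $J$ is a Clifford structure whose polarization $\Xi=\Xi^1$ is homotopic to $\Xi^0$, and $Y=\PP(\Xi)$. Define a smooth section $s_1$ over $X$ by
\[\langle s_1([v]),u\rangle=\langle J_uv,v\rangle/|v|^2 .\]
We have $|s_1|\leq1$, and for a unit vector $u$ we have $s_1(x)=u$ exactly when $x\in\PP(\Xi_u)$. So $s_1$ is adapted to $\Xi$. Put $Z=s_1^{-1}(0)$.

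Choose a spin structure on $S$. It gives an oriented Euclidean plane bundle $L$ and an identification of $TS$ with the traceless symmetric endomorphisms of $L$. The real Clifford algebra of $T_pS$ is then $\mathrm{End}_\R(L_p)$, and it acts on $E_p$ through $J$. Hence
\begin{equation}\label{eq:tensor}
E=A\otimes_\R L,\qquad A=\mathrm{Hom}_{\mathrm{End}(L)}(L,E),
\end{equation}
where $A$ is a twisted $\K$-bundle of rank $n$ with a metric. Let $\cA_\rho$ be the principal $PU(n,\K)$-bundle of $A$. Another spin structure tensors $A$ with a real line bundle, which does not change $\cA_\rho$.

An oriented orthonormal frame $(e_1,e_2)$ of $L_p$ determines one of $T_pS$. Rotating the first by $\theta/2$ rotates the second by $\theta$. In these frames
\[s_1([v\otimes e_1+w\otimes e_2])=\frac{\big(|v|^2-|w|^2,\ 2\re\langle v,w\rangle\big)}{|v|^2+|w|^2}.\]
So $s_1$ is transverse to the zero section and $Z=Z(\cA_\rho)$. Orientation conventions do not matter here, because $[v,w]\mapsto[v,-w]$ reverses the geodesic flow.

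\begin{lem}\label{lem:join}
The map $e:C(Z)\to Y$, $e(z,u)=(u,\pr_uz)$, is a bundle with fiber $S^{r-2}$. The map $(z,\eta)\mapsto(1+J_\eta)z$ induces a homeomorphism
\[D(Z)\cup_eY\longrightarrow X,\]
under which $\psi_{s_1}$ is the radial retraction of $X\setminus Z$ onto $Y$.
\end{lem}

\begin{proof}
Let $v\in\Xi_u$ be a unit vector, and let $u'$ be a unit vector orthogonal to $u$. The fiber of $e$ over $(u,[v])$ consists of the points $[v+v']$ with $v'\in\Xi_{-u}$, $|v'|=1$ and $\re\langle J_{u'}v,v'\rangle=0$. This is a sphere of dimension $r-2$.

We use the identities
\[J_uJ_\eta+J_\eta J_u=2\langle u,\eta\rangle,\qquad J_\eta J_uJ_\eta=2\langle u,\eta\rangle J_\eta-|\eta|^2J_u .\]
For $z\in Z$ and $|\eta|\leq1$ they give $s_1((1+J_\eta)z)=2\eta/(1+|\eta|^2)$. Conversely, if $|s_1(x)|<1$, there is a unique $\eta$ with $|\eta|<1$ and $s_1(x)=2\eta/(1+|\eta|^2)$. The same identities show that $(1-J_\eta)x$, which is projectively $(1+J_\eta)^{-1}x$, lies in $Z$. So the open disc bundle maps bijectively onto $X\setminus Y$.

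Finally, $1+J_u=2\pr_u$ and $\pr_u(1+tJ_u)=(1+t)\pr_u$ for unit $u$. This identifies the boundary map with $e$, and $\psi_{s_1}$ with the radial retraction.
\end{proof}

\subsection{A bundle of loop spaces}

Let $\widehat B$ be the space of pairs $(p,\beta)$, where $p\in\HH^2$ and $\beta$ is a continuous unit section of $\Xi$ over the circle $T^1_p\HH^2$. Put $B=\widehat B/\hG$. This is a bundle over $S$. It contains $Z$ through the map
\[z\longmapsto\big(u\mapsto\pr_uz/|\pr_uz|\big),\]
and $e$ extends to the evaluation map $e:C(B)\to Y$. Define
\[\cX=D(B)\cup_eY\ \supset\ D(Z)\cup_eY=X .\]
The same gluing with unit vectors gives a principal $\hG$-bundle over $\cX$ that extends $\widehat X$. So $\cV$ is defined over $\cX$ and over $B$.

\begin{lem}\label{lem:conn}
The pair $(B,Z)$ is $c$-connected and the pair $(\cX,X)$ is $(c+2)$-connected. The inclusions identify the fundamental groups of these four spaces with $G$. The maps $C(Z)\to C(B)\to Y$ are isomorphisms on fundamental groups.
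\end{lem}

\begin{proof}
By \eqref{eq:tensor}, a point of $\widehat B$ over $p$ is a path $\beta:[0,2\pi]\to S^{r-1}\subset A_p$ with $\beta(2\pi)=-\beta(0)$. The points lying over $Z$ are the half great circles $\cos(\theta/2)v+\sin(\theta/2)w$. Both spaces fiber over $S^{r-1}$ by $\beta\mapsto\beta(0)$. On the fibers the inclusion is the suspension map from $S^{r-2}$ to the loop space of $S^{r-1}$, which is $(2r-5)$-connected by Freudenthal's theorem. So $(B,Z)$ is $c$-connected.

This and Lemma \ref{lem:join} give the last assertion. Van Kampen's theorem then gives $\pi_1Z\cong\pi_1X$ and $\pi_1B\cong\pi_1\cX$. By excision and the Thom isomorphism, $H_j(\cX,X;\Z G)\cong H_{j-2}(B,Z;\Z G)$. The relative Hurewicz theorem finishes the proof.
\end{proof}

We write $G'=\pi_1C(Z)=\pi_1Y$. Since $C(Z)=Z\times_ST^1S$ and $S$ is aspherical, $G'=G\times_\Gamma\pi_1(T^1S)$.

\section{Construction of a cobordism}\label{sec:cobordism}

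\subsection{A path of adapted sections}

\begin{lem}\label{lem:path}
There are a path of polarizations $(\Xi^\tau)_{\tau\in I}$ from $\Xi^0$ to $\Xi^1$ and a continuous section $s$ of $TS$ over $X\times I$ with the following properties. Each $s(\cdot,\tau)$ is adapted to $\Xi^\tau$. It equals $s_0$ for $\tau$ near $0$ and $s_1$ for $\tau$ near $1$. Near its zero set, $s$ is smooth and transverse to the zero section.
\end{lem}

\begin{proof}
Call a polarization \emph{one-sided} if, for every $x\in X$, the compact set $\Theta(x)$ of unit vectors $u$ whose plane contains $x$ lies in an open half circle. By Carath\'eodory's theorem this fails exactly when there are unit vectors $u_1,u_2,u_3$, not necessarily distinct, whose convex hull contains $0$ and whose three planes share a line. By compactness, being one-sided is a $C^0$-open condition. It holds for $\Xi^0$ and $\Xi^1$, since there $\Theta(x)$ has at most one point.

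Take a path from Proposition \ref{prop:bott} and approximate it uniformly by a smooth one. The tuples $(p,\tau,u_1,u_2,u_3)$ with distinct $u_i\in T^1_pS$ form a manifold of dimension $6$. In $\Gr_n(V)^3$, the triples of planes that share a line form a real algebraic set of codimension at least
\[\big(3n-(2n-1)\big)\dim_\R\K=r+\dim_\R\K\geq7 .\]
By multijet transversality, a generic smooth path avoids this set. Then $\Theta(x)$ always has at most two points, and they are not opposite. So the path is one-sided. Join its endpoints to $\Xi^0$ and $\Xi^1$ by short paths, which are one-sided by openness, and make the result constant near $\tau=0,1$.

The sets $\Theta(x)$ vary upper semicontinuously with $(x,\tau)$, so smooth adapted sections exist locally. Being adapted is a convex condition. A partition of unity therefore gives an adapted section that equals $s_0$ and $s_1$ near the ends, and is smooth near its zero set. Being adapted is also an open condition, so a small perturbation away from the ends gives transversality.
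\end{proof}

\subsection{Split manifolds}

\begin{df}
A \emph{manifold over $\cX$} is a compact smooth manifold with a map to $\cX$ and a stable isomorphism between its tangent bundle and the pull-back of $\cV$. Manifolds over $B$ are defined in the same way.

A manifold $T$ over $\cX$ is \emph{split} if $T=D(W)\cup_{C(W)}N$, where $W$ is a manifold over $B$, neatly embedded in $T$ with tubular neighborhood $D(W)$, and the map to $\cX$ is the induced map $D(W)\to D(B)$ on the tube and sends $N$ into $Y$. We call $W$ the \emph{core} and $N$ the \emph{exterior}.
\end{df}

The tangential structures of $W$ and $D(W)$ correspond through the fixed stable trivialization of $TS$. All these manifolds are oriented, since $\cV$ is. A homotopy of $W\to B$ is covered by a homotopy of split maps $T\to\cX$: use homotopy lifting on the tube and homotopy extension on the exterior.

\begin{prop}\label{prop:split}
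There is a map $\Phi:X\times I\to\cX$ making $X\times I$ a split manifold over $\cX$, whose core $W$ is a cobordism from $M$ to $Z$, such that:
\begin{enumerate}
\item at both ends, the map from the exterior to $Y$ is a homotopy equivalence;
\item at the end $\tau=1$, the map $Z\to B$ is the inclusion, and $\Phi_1$ is a homotopy equivalence onto $X\subset\cX$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $s$ from Lemma \ref{lem:path} and put $W=s^{-1}(0)$. Choose isomorphisms $\Xi^\tau\cong\Xi$, continuous in $\tau$ and equal to the identity for $\tau$ near $1$. We regard the projections $\pr^\tau_u$ as taking values in $\Xi_u$.

If $([v],\tau)\in W$, then $v$ lies in none of the planes $\Xi^\tau_u$, because $s$ is adapted. So we can define
\[\phi:W\longrightarrow B,\qquad\phi([v],\tau)=\big[u\mapsto\pr^\tau_uv/|\pr^\tau_uv|\big].\]
Formula \eqref{eq:psi} defines a map $\psi:(X\times I)\setminus W\to Y$. Both $\phi$ and $\psi$ lift to equivariant maps of the principal $\hG$-bundles.

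The derivative of $s$ identifies the normal bundle of $W$ with the pull-back of $TS$. Choose a tube $D(W)$ compatible with this identification. As its radius tends to $0$, the restriction of $\psi$ to $C(W)$ converges uniformly to $(w,u)\mapsto e(\phi(w),u)$, and the same holds for the equivariant lifts. For a thin tube, a small equivariant homotopy of $\psi$ makes the two maps equal on $C(W)$. They then define $\Phi$, together with an isomorphism $\Phi^*\cV\cong\cV$. The stable isomorphism $TX\cong\cV$ gives the tangential structure.

Part (1) follows from Proposition \ref{prop:s0} and Lemma \ref{lem:join}. At $\tau=1$ the map $\phi$ is the inclusion by definition. So $\Phi_1$ maps $X$ into $D(Z)\cup_eY$. It is a homotopy equivalence on the tube, on its boundary and on the exterior, which gives (2).
\end{proof}

\subsection{The homology of $M$}

\begin{prop}\label{prop:homology}
The map $\phi:M\to B$ satisfies $H_j(B,M;\Z G)=0$ for $j\leq c$. In particular $M$ is connected and $\pi_1M\to G$ is onto. This map is an isomorphism if and only if $\rho$ is tame.
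\end{prop}

\begin{proof}
The map $\Phi_0$ is homotopic to $\Phi_1$, so it is $(c+2)$-connected by Lemma \ref{lem:conn}. Let $N_0$ be the exterior of $M$ in $X$. Since $N_0\to Y$ is a homotopy equivalence, the five lemma shows that
\[H_j(X,N_0;\Z G)\longrightarrow H_j(\cX,Y;\Z G)\]
is bijective for $j\leq c+1$ and onto for $j=c+2$. By excision and the Thom isomorphism, this is the map $H_{j-2}(M;\Z G)\to H_{j-2}(B;\Z G)$. The first assertion follows.

In degree $0$ we learn that the $G$-cover of $M$ is connected. This cover is the preimage of $\Omega$ in the universal cover of $\PP(V)$. It is simply connected exactly when $\rho$ is tame.
\end{proof}

The next lemma is the plus construction for manifolds (see \cite{GT}), carried out over $B$.

\begin{lem}\label{lem:plus}
There is a cobordism $P$ over $B$ from $M$ to a closed manifold $M^+$, such that $\pi_1P=G$, $H_*(P,M;\Z G)=0$, the inclusion $M^+\to P$ is a homotopy equivalence, and $M^+\to B$ is $c$-connected. If $\rho$ is tame, we can take $P=M\times I$.
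\end{lem}

\begin{proof}
We use $\Z G$ coefficients. Since $G$ is finitely presented, the kernel of $\pi_1M\to G$ is normally generated by finitely many loops. Attach $2$-handles along them to $M\times I$, with framings for which the structure over $B$ extends. We get a cobordism $P_1$ with $\pi_1P_1=G$. The homology $H_*(P_1,M)$ is free, finitely generated and concentrated in degree $2$. By Proposition \ref{prop:homology} and the Hurewicz theorem,
\[\pi_3(B,P_1)\cong H_3(B,P_1)\cong H_2(P_1,M).\]

Since $m\geq10$, a basis of this module is represented by disjoint embedded $2$-spheres in the new boundary, with null-homotopies in $B$ and compatible framings \cite[Lemma~2]{Kreck}. Attach $3$-handles along them to get $P$. Then $H_*(P,M)=0$.

The dual handles have index at least $m-2$, so the new boundary $M^+$ has fundamental group $G$. By Poincar\'e duality $H_*(P,M^+)=0$, so $M^+\to P$ is a homotopy equivalence. Finally $H_j(B,P)=H_j(B,M)=0$ for $j\leq c$, and the Hurewicz theorem gives the connectivity.
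\end{proof}

\section{Comparison theorem}\label{sec:comparison}

\subsection{Tools from surgery}

The first tool replaces a map to $B$ or $\cX$ by a map to a manifold. It is a variant of the reduction of modified surgery to classical surgery in \cite{Kreck}.

\begin{lem}\label{lem:compress}
Let $(\cB,T,k)$ be $(B,Z,c)$ or $(\cX,X,c+2)$. Let $U$ be a manifold over $\cB$ of dimension $d$, with $6\leq d\leq2k$. Suppose that $\partial U$ is the union of compact manifolds $U_0$ and $U_1$ meeting in their common, possibly empty, boundary. Suppose that $U_0$ maps into $T$ and that $U_1\to\cB$ is $k$-connected.

Then, after surgeries over $\cB$ in the interior of $U$, the map $U\to\cB$ is homotopic relative to $U_0$ to a map into $T$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:conn}, $\cB$ is obtained from $T$, up to weak equivalence, by attaching cells of dimension greater than $k$. In particular it has a finite $\lfloor d/2\rfloor$-skeleton. Surgery below the middle dimension \cite[Prop.~4]{Kreck} then makes $U\to\cB$ a $\lfloor d/2\rfloor$-connected map.

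The exact sequence of the triple $(\cB,U,U_1)$ gives $H_j(U,U_1;\Lambda)=0$ for $j<\lfloor d/2\rfloor$ and every $\Z G$-module $\Lambda$. By duality, $H^j(U,U_0;\Lambda)=0$ for $j>\lceil d/2\rceil$, and so for $j>k$. The obstructions to the required homotopy lie in $H^j(U,U_0;\pi_j(\cB,T))$. The coefficients vanish for $j\leq k$, so all obstructions vanish.
\end{proof}

We write $L_j(T)$ for the Wall group $L^h_j(\Z[\pi_1T])$ with trivial orientation character, and we use the relative groups of \cite[Ch.~9]{Wall}. A normal map of dimension $j\geq5$ that is a homotopy equivalence on the boundary has an obstruction $\sigma\in L_j$. It vanishes exactly when the map is normally bordant, relative to the boundary, to a homotopy equivalence.

For a space $T$ over $S$, pulling back the disc bundle along surgery problems defines the \emph{transfer}
\[\mathrm{tr}:L_j(T)\longrightarrow L_{j+2}(D(T),C(T)).\]
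It is also defined for pairs of spaces over $S$. It is natural, and it commutes up to sign with boundary maps \cite[Ch.~11]{Wall}. We prove the following two statements in Section \ref{sec:transfer}.

\begin{lem}\label{lem:K}
If $H$ is a subgroup of $G$ or of $G'$, then $\Wh(H)=0$ and $\widetilde K_0(\Z H)=0$.
\end{lem}

\begin{prop}\label{prop:transfer}
The transfer $L_j(Z)\to L_{j+2}(D(Z),C(Z))$ is an isomorphism for all $j$.
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

We show that $M^+$ is diffeomorphic to $Z$. There are four steps.

\subsubsection*{Step 1: Replacing $M$ by $M^+$}
Take $\Phi$ from Proposition \ref{prop:split} and $P$ from Lemma \ref{lem:plus}. Attach $D(P)$ to $X\times I$ along $D(M)\times\{0\}$, and add a collar along $C(P)$. We obtain a split manifold $\cW$ over $\cX$, whose core $W^+=P\cup_MW$ is a cobordism from $M^+$ to $Z$. One end of $\cW$ is $X\times\{1\}$. The other is
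\[X^+=D(M^+)\cup N^+,\qquad N^+=C(P)\cup_{C(M)}N_0 .\]

By van Kampen's theorem $\pi_1\cW=G$, and $H_*(\cW,X\times I;\Z G)=H_*(P,M;\Z G)=0$. So the inclusion $X\times\{1\}\to\cW$ is a homotopy equivalence. In particular $\cW\to\cX$ is $(c+2)$-connected.

The groups $\pi_1C(P)$ and $\pi_1N_0$ both map isomorphically to $\pi_1Y=G'$, and $\pi_1C(M)$ maps onto it. So $\pi_1N^+=G'$. The group $H_*(P,M;\Lambda)$ vanishes for every $\Z G$-module $\Lambda$. The spectral sequence of the circle bundle therefore gives
\[H_*(N^+,N_0;\Z G')=H_*(C(P),C(M);\Z G')=0 .\]
Hence $N^+\to Y$ is a homotopy equivalence.

\subsubsection*{Step 2: A normal map of cores}
Apply Lemma \ref{lem:compress} to $W^+$, with $U_0=Z$ and $U_1=M^+$. This is allowed because $m+1\leq2r\leq2c$. We get a manifold $W'$ over $B$ with the same boundary, a bordism $R$ over $B$ from $W^+$ to $W'$ relative to the boundary, and a homotopy of $W'\to B$ into $Z$ relative to $Z$. Together with a function $W'\to I$ separating the ends, this gives a degree one normal map
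\[f:(W';M^+,Z)\longrightarrow(Z\times I;Z\times\{0\},Z\times\{1\}),\]
which is the identity on $Z$.

The map $M^+\to Z$ has degree one, and its composite with $Z\subset B$ is $c$-connected. So it is an isomorphism on $\pi_1$ and is injective on $H_j(\,\cdot\,;\Z G)$ for $j\leq c-1$. Since $c-1\geq\lfloor m/2\rfloor$, its kernel modules vanish up to the middle dimension. By duality they all vanish, and $M^+\to Z$ is a homotopy equivalence. Thus $f$ has a surgery obstruction $\sigma(f)\in L_{m+1}(Z)$.

\subsubsection*{Step 3: A normal map of ambient manifolds}
Attach $D(R)$ to $\cW\times I$ along $D(W^+)\times\{1\}$. This gives a bordism $\cU$ over $\cX$, relative to the boundary, from $\cW$ to a split manifold $\cW'$ with core $W'$. The exterior of $\cW'$ is the union of $C(R)$ and the exterior of $\cW$.

Cover the homotopy of Step 2 by a homotopy of split maps, constant on $X\times\{1\}$, and extend it to $\cU$. Now $\cW'$ maps into $D(Z)\cup_eY=X$. Extending the function $W'\to I$, we get a degree one normal map
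\[F:\cW'\longrightarrow X\times I .\]

Write $X=D\cup N_1$, where $D$ is the disc bundle of radius $1/2$ in $D(Z)$ and $N_1\simeq Y$ is the closure of its complement. Over $D\times I$, the map $F$ is the pull-back of $f$ to the disc bundle. By Steps 1 and 2 and Proposition \ref{prop:split}, at both ends $F$ is a homotopy equivalence over each of $D$, $\partial D$ and $N_1$. So $\sigma(F)\in L_{m+3}(X)$ is defined. Consider
\[L_{m+3}(X)\longrightarrow L_{m+3}(X,N_1)\xleftarrow{\ \cong\ }L_{m+3}(D,\partial D).\]
The second map is an isomorphism because both inclusions are isomorphisms on $\pi_1$, by Lemma \ref{lem:conn}. In the relative group, the part of a surgery problem lying over $N_1$ can be discarded, $F\times\mathrm{id}_I$ being the required bordism (see \cite[Ch.~9]{Wall}, \cite[\S7.2]{Ran}). Therefore
\begin{equation}\label{eq:sigma}
\sigma(F)\ \text{ and }\ \mathrm{tr}\,\sigma(f)\ \text{ have the same image in }L_{m+3}(X,N_1).
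\end{equation}

\subsubsection*{Step 4: Vanishing of the obstructions}
Apply Lemma \ref{lem:compress} to $\cU$, with $U_0=\cW'$ and $U_1=\cW$. This is allowed by Step 1 and because $m+4\leq2(c+2)$. We obtain a normal bordism over $X\times I$, relative to the boundary, from $F$ to a map $\cW\to X\times I$. This map restricts to the homotopy equivalence $\Phi_1$ on $X\times\{1\}$, and $X\times\{1\}\to\cW$ is a homotopy equivalence. So the map itself is one, and $\sigma(F)=0$.

By \eqref{eq:sigma} and Proposition \ref{prop:transfer}, $\sigma(f)=0$. Hence $W'$ can be replaced by an $h$-cobordism between $M^+$ and $Z$. Since $\Wh(G)=0$, the $s$-cobordism theorem gives a diffeomorphism $M^+\cong Z$.

With Lemma \ref{lem:plus}, this proves part (1), and it proves that $M\cong Z$ when $\rho$ is tame. Conversely, suppose that $\pi_1M$ is abstractly isomorphic to $G=\pi_1Z$. The group $G$ is finitely generated and linear, hence Hopfian. So the surjection $\pi_1M\to G$ is an isomorphism, and $\rho$ is tame by Proposition \ref{prop:homology}. \qed

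\begin{rem}\label{rem:components}
We have also shown that $\rho$ is tame exactly when $\pi_1M_\rho$ is abstractly isomorphic to $G$. Both groups are locally constant in $\rho$, the first by (A3). So tameness is a property of the connected component of $\rho$.
\end{rem}

\subsection{Injectivity of the transfer}\label{sec:transfer}

\begin{proof}[Proof of Lemma \ref{lem:K}]
The groups $G$ and $G'$ map onto $\Gamma$, and the preimages of cyclic subgroups are finitely generated and virtually abelian. The $K$-theoretic Farrell--Jones conjecture with coefficients holds for hyperbolic groups \cite{BLR} and for finitely generated virtually abelian groups, and it passes to such extensions and to subgroups \cite{BFL}. So it holds for $H$. It is then enough to check that $\Wh$, $\widetilde K_0$ and the negative $K$-groups vanish for the virtually cyclic subgroups of $H$, see \cite{LR}.

The groups $G$ and $G'$ are central extensions of the torsion-free groups $\Gamma$ and $\pi_1(T^1S)$ by a group of order at most two. So these subgroups are $1$, $\Z/2$, $\Z$ and $\Z\times\Z/2$. For the two finite groups the vanishing is classical. For the other two it follows from the Bass--Heller--Swan formula, since $NK_q(\Z)$ and $NK_q(\Z[\Z/2])$ vanish for $q\leq1$ \cite{Harmon}.
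\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Write $S=S_1\cup_{S_0}S_2$, where $S_0$ is a separating simple closed geodesic. Let $Z_i\subset Z$ be the preimage of $S_i$, and put $G_i=\pi_1Z_i$. The bundle $TS$ is trivial over each $S_i$, so $C(Z_i)\cong Z_i\times S^1$. We have
\[G=G_1*_{G_0}G_2,\qquad G'=(G_1\times\Z)*_{G_0\times\Z}(G_2\times\Z).\]

By Shaneson's theorem \cite{Sha}, $L^s_{j+1}(H\times\Z)=L^s_{j+1}(H)\oplus L^h_j(H)$, where the second summand is included by taking the product with $S^1$. For $H=G_i$ the decorations do not matter, by Lemma \ref{lem:K}. It follows that the product with $D^2$ is an isomorphism $L_j(Z_i)\to L_{j+2}(Z_i\times D^2,Z_i\times S^1)$. Thus the transfer is an isomorphism for $Z_0$, $Z_1$ and $Z_2$. By the five lemma it is an isomorphism for the pair $(Z_1,Z_0)$.

We now use Cappell's theorem \cite{Cap74,Cap76}, see also \cite[\S7.6]{Ran}. Let $H=H_1*_{H_0}H_2$ be an amalgam of finitely presented groups. Suppose that $\widetilde K_0(\Z H_0)=0$, and that $H_0$ is square-root closed, meaning that $h^2\in H_0$ implies $h\in H_0$. Then excision holds:
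\[L^h_*(H_0\to H_1)\cong L^h_*(H_2\to H).\]
The group $\pi_1S_0$ is maximal cyclic in $\Gamma$, so it is square-root closed. So are its preimages $G_0\subset G$ and $G_0\times\Z\subset G'$. By Lemma \ref{lem:K}, the theorem applies to both amalgams.

Hence the map $(Z_1,Z_0)\to(Z,Z_2)$ is an isomorphism on $L$-groups, and so are the induced maps of disc bundles and of circle bundles. By the five lemma, it is also an isomorphism on the targets of the transfer. So the transfer is an isomorphism for $(Z,Z_2)$. One more application of the five lemma gives the result for $Z$.
\end{proof}

\section{Tame representations}\label{sec:tame}

Let $\cK\subset V$ be the union of the planes $\xi(t)$. Away from $0$ it is a topological manifold of dimension $r+1\leq2r-3$. A closed subset of codimension at least two does not separate any connected open subset of a manifold \cite[Ch.~IV]{HW}. So $V\setminus\cK$ is connected. It is a principal $\K^*$-bundle over $\Omega$. If it is simply connected, then $\rho$ is tame.

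\begin{prop}\label{prop:criteria}
The space $V\setminus\cK$ is simply connected in each of the following cases.
\begin{enumerate}[(i)]
\item There is a decomposition $V=V'\oplus V''$ into nonzero real subspaces, such that $\xi(t)=\xi'(t)\oplus\xi''(t)$ with $\xi'(t)\subset V'$ and $\xi''(t)\subset V''$ for all $t$.
\item A nondegenerate real quadratic form on $V$ vanishes on $\cK$.
\item The set $\xi(\partial\Gamma)$ has Hausdorff dimension less than $r-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f:D^2\to V$ be a smooth map with $f(\partial D^2)\cap\cK=\emptyset$. It is enough to approximate $f$ uniformly by maps that avoid $\cK$.

(i) The argument is in the spirit of Klee's trick \cite{Klee}. The projection to $V'$ preserves $\xi(t)$, and its rank there is constant. So $\xi'$ and $\xi''$ are continuous. By (A1) each is a curve of pairwise transverse half-dimensional subspaces. Let $\cK'$ and $\cK''$ be their unions. Since $r\geq6$, we may assume that $\dim_\R\xi''(t)\geq3$. Then $\cK''$ is closed and nowhere dense in $V''$.

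Write $f=(f',f'')$. Perturb $f'$ so that it has finitely many zeros. Translate $f''$ slightly so that it avoids $\cK''$ at these points, and hence on the closure of an open neighborhood $O$ of them. For $y$ in the compact set $C=f'^{-1}(\cK')\setminus O$, there is a unique $t(y)$ with $f'(y)\in\xi'(t(y))$, and it depends continuously on $y$.

The class of $f''(y)$ in $V''/\xi''(t(y))$ is a section of a vector bundle of rank at least $3$ over a compact subset of the plane. It has arbitrarily small perturbations without zeros. Lift such a perturbation to $V''$ and extend it to the disc, keeping it so small that $f''$ still avoids $\cK''$ on $O$. The resulting map avoids $\cK$.

(ii) Let $H$ be the null cone of the form with the origin removed. It is a smooth hypersurface, and $\cK\setminus\{0\}$ has codimension $r-2\geq2$ in it. Perturb $f$ so that it avoids $0$, and so that $f$ and $f|_{\partial D^2}$ are transverse to $H$. Then $f^{-1}(H)$ is a compact $1$-manifold.

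Since $\cK$ is nowhere dense in $H$ and does not separate it locally, the restriction of $f$ to this $1$-manifold can be approximated by a map into $H\setminus\cK$. Extend this change to the disc using a product neighborhood of $H$, without altering the normal coordinate. The preimage of $H$ is unchanged, so the new map avoids $\cK$.

(iii) The vectors $a\in V$ for which $f+a$ meets $\cK$ form the set $\cK-f(D^2)$. This is a countable union of Lipschitz images of subsets of $\xi(\partial\Gamma)\times\R^{r+2}$. Its Hausdorff dimension is less than $2r=\dim_\R V$, so there are arbitrarily small vectors outside it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
By Remark \ref{rem:components}, it is enough to show that $\rho'$ is tame. We use that attracting fixed points are dense in $\partial\Gamma$, together with the description of $\xi$ at these points in (A1).

In case (a), put $\rho'$ in block triangular form and scale the off-diagonal block to zero. This path consists of $Q_n$-Anosov representations by (A4), so we may assume that $\rho'$ is block diagonal. The block projections then preserve all attracting planes, hence all the planes $\xi(t)$. So (i) holds.

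In case (b), all the planes $\xi(t)$ are invariant under complex conjugation. So (i) holds for $V=\R^{2n}\oplus i\R^{2n}$.

In case (c), a lift $h$ of $\rho'(\gamma)$ with $|\det h|=1$ multiplies the form by a scalar of modulus one. The moduli of its eigenvalues are therefore symmetric under inversion. For $\gamma\neq1$ the $n$ largest are strictly larger than the others, so they exceed $1$. Thus $h^{-k}\to0$ on the attracting plane, which is therefore isotropic. So (ii) holds for the real part of the form.

Case (d) is (iii).
\end{proof}

\section{Description of $Z_\rho$}\label{sec:description}

Suppose that $\rho$ lifts to $SL(2n,\K)$, and fix a lift. Then $E$ and $A$ are ordinary vector bundles over $S$. Let $\pi:T^1S\to S$ be the projection. Let $\ell\subset\pi^*L$ be the real line bundle whose fiber at $u$ is the $+1$-eigenline of $u$. By \eqref{eq:tensor},
\begin{equation}\label{eq:XiA}
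\Xi^0\cong\Xi^1=\pi^*A\otimes_\R\ell .
\end{equation}

\begin{prop}\label{prop:A}
If $\K=\C$, then $A$ is trivial. If $\K=\R$, then $A$ is determined by the Stiefel--Whitney classes of $\Xi^0$. If moreover $\rho$ is Hitchin, then $\cA_\rho$ is trivial.
\end{prop}

\begin{proof}
For $\K=\C$ we have $0=c_1(E)=2c_1(A)$, since $c_1(L\otimes\C)=0$. So $c_1(A)=0$, and $A$ is trivial.

For $\K=\R$, bundles of rank $n\geq3$ over $S$ are classified by $w_1$ and $w_2$. The map $\pi^*$ is injective on $H^*(S;\Z/2)$, because the Euler number of $T^1S$ is even. The second assertion now follows from \eqref{eq:XiA}.

These classes are locally constant in $\rho$, so for the last assertion we may assume that $\rho$ is the symmetric power of a Fuchsian representation in $SL(2,\R)$. Let $\ell_+$ and $\ell_-$ be the attracting and repelling line bundles of the latter over $T^1S$. Their product is trivial, so they are isomorphic, and
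\[\Xi^0=\bigoplus_{k=0}^{n-1}\ell_+^{\,2n-1-k}\otimes\ell_-^{\,k}\cong\ell_+^{\oplus n}.\]
Both $\ell$ and $\ell_+$ are M\"obius bands over each fiber of $\pi$. So $\ell\otimes\ell_+=\pi^*\lambda$ for a line bundle $\lambda$ over $S$. By \eqref{eq:XiA}, $\pi^*(A\otimes\lambda)$ is trivial. Hence $A\otimes\lambda$ is trivial, and so is $\cA_\rho$.
\end{proof}

The Stiefel--Whitney classes of $\Xi^0$ are instances of the topological invariants of Anosov representations introduced by Guichard--Wienhard \cite{GW10}. So for tame representations in $SL(2n,\R)$, $n\geq6$, these invariants determine the diffeomorphism type of $M_\rho$.

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from Theorem \ref{thm:main}, Theorem \ref{thm:tame}(b) and Proposition \ref{prop:A}.

For part (2), the manifold $Z_\rho$ depends only on $w_1(A)$ and $w_2(A)$. Orientation-preserving diffeomorphisms of $S$ preserve the isomorphism class of $T^1S$, and they act transitively on the nonzero elements of $H^1(S;\Z/2)$. So the diffeomorphism type of $Z_\rho$ depends only on $w_2(A)$ and on whether $w_1(A)$ vanishes. This leaves four possibilities. Hitchin representations are tame by Theorem \ref{thm:tame}(d), and Proposition \ref{prop:A} identifies their bundle.
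\end{proof}

\end{document}
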